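\documentclass{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title{The Spinorial Energy Functional: Singularities of the Gradient Flow and Their Continuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that on every closed spin manifold of dimension $3\le n\le 6$ the spinor flow develops local singularities in finite time, for a $W^{1,2}$-dense set of initial values. The flow can be continued through such singularities without loss of energy, but not uniquely. Every embedded hypersphere is pinched by a solution with as many continuations as one likes, some of which perform a surgery along the sphere while others do not. We also find infinitely many inhomogeneous critical points of the volume-normalized flow on $S^n$.
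\end{abstract}

\section{Introduction}
On a closed spin manifold $M$ of dimension $n\ge3$, consider the set $\mathcal N$ of pairs $\Phi=(g,\varphi)$ formed by a Riemannian metric and a spinor of unit length. Ammann, Weiß, and Witt \cite{AWW} introduced the \textit{spinorial energy functional}
\[\mathcal E(g,\varphi)=\frac12\int_M|\nabla\varphi|^2\,dv^g .\]
Its critical points are the parallel spinors, and Killing spinors are critical among pairs of fixed volume. They proved that the negative gradient flow, the \textit{spinor flow}, has a unique solution for a short time. They proposed it as a tool for finding such spinors and raised the question of what its singularities look like.

Wittmann \cite{Wit} solved the flow on Berger spheres. He found collapse to $S^2$, extinction in finite time, convergence of the normalized flow to a Killing spinor, and one further critical point of the normalized flow. Other homogeneous solutions were studied in \cite{FSW}. Schiemanowski \cite{Sch1} proved that parallel spinors on manifolds without Killing fields are stable under $C^\infty$-small perturbations. By \cite{Sch2} and \cite{HW}, a solution can be extended as long as $|\nabla^2\varphi|$ is bounded. The singular solutions in these works are homogeneous, so they degenerate everywhere at once. This leaves open whether the flow can break down at a single point, whether small energy prevents this, and what happens afterwards. We answer these questions for $3\le n\le6$.

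\begin{thma}[Singularities]
Let $M$ be a closed spin manifold of dimension $3\le n\le 6$, let $(g,\varphi)\in\mathcal N$, $p\in M$, and $1\le q<n$. There are initial values in the homotopy class of $(g,\varphi)$, arbitrarily close to it in $W^{1,q}$ and in energy, for which the maximal time of existence $t_{max}$ is arbitrarily small. Both $\sup|\nabla\varphi_t|^2$ and $\sup|\mathrm{Rm}_{g_t}|$ are comparable to $(t_{max}-t)^{-1}$. After pulling back by diffeomorphisms, the metrics stay uniformly equivalent to $g$ and the solution converges smoothly on $M\setminus\{p\}$ as $t\to t_{max}$.
\end{thma}

In particular, on $T^3$, on a K3 surface, or on a Calabi--Yau threefold, the flow can become singular from initial values of arbitrarily small energy that are homotopic to a parallel spinor. The volume stays bounded from below, so the volume-normalized flow becomes singular as well. Thus the stability results of \cite{Wit} and \cite{Sch1} have no analogue in the energy topology.

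Our second theorem concerns \textit{flows through a singularity}, which are defined in Section \ref{sec spacetimes}. These are smooth spinor flows except at isolated points of one time slice, and their energy is continuous in time.

\begin{thmb}[Non-uniqueness]
Let $M$ be a closed spin manifold of dimension $3\le n\le6$ and $S\subset M$ an embedded $(n-1)$-sphere. Let $M'$ be obtained by cutting $M$ along $S$ and attaching two balls. For every $k\in\mathbb N$ there is a spinor flow on $M\times[-T,0)$ which pinches $S$ and extends in $2k$ ways to a flow through a singularity. Of these extensions, $k$ continue on $M$ and $k$ continue on $M'$. At every small positive time the $2k$ pairs are mutually non-isometric.
\end{thmb}

So a smooth initial value does not even determine the topology after the first singular time. For the Ricci flow in dimension three, by contrast, the flow through singularities is unique \cite{KL}, \cite{BK}.

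The same methods give new critical points. They shrink homothetically under the unnormalized flow.

\begin{thmc}[Critical points]
For $3\le n\le6$ the volume-normalized spinor flow on $S^n$ has infinitely many mutually non-isometric critical points for which $|\nabla\varphi|$ is not constant.
\end{thmc}

We make no claim about dimensions $n\ge7$ or about the stability of our singularities.

\subsection{Overview of the proof}
First we reduce the equation for rotationally symmetric solitons to a system of ordinary differential equations. It has a singular solution, namely flat space with the spinor $\frac{x}{|x|}\cdot\varphi_0$, where $\varphi_0$ is constant. Nearby solutions spiral around it exactly if $(n-2)^2<4(n-1)$. This is the only place where $n\le 6$ is used. The spiral produces infinitely many asymptotically conical shrinking solitons on $\R^n$ and on $\R\times S^{n-1}$, many expanding solitons with the same cones, and the critical points of Theorem C.

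This mechanism is known for other equations. See \cite{Ilm} for the mean curvature flow, \cite{Fan}, \cite{GR}, \cite{BB} for the harmonic map flow, and \cite{Boe} for Einstein metrics. The closest precedent is the work of Angenent and Knopf \cite{AK}, who obtain non-compact Ricci flows in dimensions at least five with topologically different continuations. Our ansatz for the spinor is the usual radial one for nonlinear Dirac equations, see e.g. \cite{MSX}.

Next we join a shrinker and an expander to a self-similar spacetime and graft it into a closed manifold. For shrinkers this was done by Stolarski \cite{Sto} in the Ricci flow and by Lee and Zhao \cite{LZ} in the mean curvature flow. For positively curved Ricci expanders it was done in \cite{GS}. In our case the metric and the spinor diffuse at different rates, and we have neither a maximum principle nor a self-adjoint linearization. Instead we bound the essential spectral radius of the rescaled evolution operator by means of local Schauder estimates. This gives a right inverse of the linearized equation, and the contraction principle finishes the proof.

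\section{Preliminaries}
\subsection{Spin geometry}
We use the conventions of \cite{AWW}. Thus $X\cdot X\cdot\varphi=-|X|^2\varphi$, and Clifford multiplication by vectors is skew-symmetric for the real inner product $(.,.)$.

Pairs $\Phi=(g,\varphi)$ are the sections of the universal bundle of unit spinors. Its fiber is the product of the space of inner products on $\R^n$ with a sphere of dimension $2^{\lfloor n/2\rfloor+1}-1$. This dimension is $3$ for $n=3$ and larger than $n$ for $n\ge4$. Sobolev distances between pairs are measured in fixed local trivializations.

The Bourguignon--Gauduchon connection identifies the vertical tangent bundle along $\Phi$ with
\[E_\Phi:=\odot^2T^*M\oplus\varphi^\perp .\]
This gives the fibers a natural Riemannian metric, for which $(g,\varphi)\mapsto(\ell^2g,\varphi)$ is an isometry. We write $\exp_\Phi$ for the fiberwise exponential map. The Lie derivative of a pair is
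\[\cL_X\Phi=\big(\cL_Xg,\ \nabla_X\varphi-\tfrac14dX^\flat\cdot\varphi\big),\]
and $\lambda_\Phi$ denotes the formal adjoint of $\lambda_\Phi^*\colon X\mapsto\cL_X\Phi$.

\subsection{The gradient flow and its solitons}
The spinor flow is $\partial_t\Phi=Q(\Phi)=(Q_1,Q_2)$, where
\begin{align*}
Q_1&=-\tfrac14|\nabla\varphi|^2g+\tfrac14\textstyle\sum_i(\nabla_{e_i}T)(e_i,.,.)+\tfrac12(\nabla\varphi\otimes\nabla\varphi),\\
Q_2&=-\nabla^*\nabla\varphi+|\nabla\varphi|^2\varphi,
\end{align*}
and $T(X,Y,Z)$ is the part of $((X\wedge Y)\cdot\varphi,\nabla_Z\varphi)$ that is symmetric in $Y$ and $Z$. The operator $Q$ commutes with spin diffeomorphisms. Replacing $g$ by $\ell^2g$ leaves $Q_1$ unchanged and multiplies $Q_2$ by $\ell^{-2}$.

By \cite{AWW}, the principal symbol of $-DQ_\Phi$ is symmetric and positive semi-definite, and its kernel is the image of the symbol of $\lambda^*_\Phi$. Hence
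\begin{equation}\label{eq elliptic}
\partial_t-(DQ_\Phi-\lambda_\Phi^*\lambda_\Phi)\quad\text{is strongly parabolic.}
\end{equation}
For strongly parabolic systems we use the Gaussian bounds for the fundamental solution, and the local Schauder estimates in the interior and up to the initial time \cite{Fri}, \cite{Schlag}.

A \textit{soliton} is a pair $\Phi$ together with a vector field $X$ such that
\begin{equation}\label{eq soliton}
Q(\Phi)=(-\iota g,0)+\cL_X\Phi .
\end{equation}
It is a \textit{shrinker} if $\iota=1$ and an \textit{expander} if $\iota=-1$.

\subsection{Spacetimes}\label{sec spacetimes}
We adapt the language of \cite{KL}. Let $\cM$ be an $(n+1)$-manifold with a submersion $t$ onto an interval, a spin structure on $\ker dt$, and a vector field $\partial_t$ with $\partial_tt=1$. A \textit{spacetime flow} is a smooth family of pairs $\Phi_t$ on the slices $\cM_t$ with $\cL_{\partial_t}\Phi=Q(\Phi)$. Over an interval on which $t$ is proper, the flow of $\partial_t$ turns it into an ordinary spinor flow on a closed manifold.

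A \textit{flow through a singularity} is a spacetime flow over $[-T,T]$ for which there is a continuous function $\rho\colon\cM\to(0,\infty)$ such that, for all $s>0$, the set $\{\rho\ge s\}$ is compact and
\[|t|\le C\rho^2,\qquad|\nabla\varphi|^2+|\mathrm{Rm}|\le C\rho^{-2},\qquad\mathrm{vol}(\cM_t\cap\{\rho\le s\})\le Cs^n .\]
It is an ordinary spinor flow for $t<0$ and for $t>0$. The set $\cM_t\cap\{\rho\le s\}$ carries energy $O(s^{n-2})$, so $\mathcal E(\Phi_t)$ is continuous at $t=0$.

\section{Rotationally symmetric solitons}
Put $m:=n-1$. On a rotationally symmetric domain in $\R^n$ we consider
\begin{equation}\label{eq ansatz}
g=ds^2+f(s)^2g_{S^m},\qquad\varphi=\cos\tfrac{\omega(s)}2\,\varphi_0+\sin\tfrac{\omega(s)}2\,\nu\cdot\varphi_0 .
\end{equation}
Here $\nu=\partial_s$ points outwards and $\varphi_0$ is a constant unit spinor. We identify the spinor bundle with the Euclidean one by rescaling radial and spherical vectors. We write $u:=f_s$.

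\begin{lemma}\label{lemma Q}
For the pair \eqref{eq ansatz} we have
\begin{equation}\label{eq density}
4|\nabla\varphi|^2=\omega_s^2+m(u^2-2u\cos\omega+1)f^{-2}.
\end{equation}
Moreover $16Q_1=q_1ds^2+q_2f^2g_{S^m}$ and $2Q_2=q_3\,\nu\cdot\varphi$, where
\begin{align*}
q_1&=\omega_s^2+m(u^2-1)f^{-2},\\
q_2&=2(u_s+\omega_s\sin\omega)f^{-1}-\omega_s^2+(m-2)(u^2-1)f^{-2},\\
q_3&=\omega_{ss}+mu\omega_sf^{-1}-mu\sin\omega\,f^{-2}.
\end{align*}
\end{lemma}
\begin{proof}
We have $\nabla_\nu\varphi_0=0$. For $Y\perp\nu$ we have $\nabla_Y\nu=\frac ufY$ and $\nabla_Y\varphi_0=\frac{u-1}{2f}\nu\cdot Y\cdot\varphi_0$. Therefore
\begin{equation}\label{eq nabla}
\nabla_\nu\varphi=\frac{\omega_s}2\nu\cdot\varphi,\qquad\nabla_Y\varphi=(aY+b\,\nu\cdot Y)\cdot\varphi,\qquad a:=\frac{\sin\omega}{2f},\quad b:=\frac{u-\cos\omega}{2f}.
\end{equation}
This gives \eqref{eq density} and $(\nabla\varphi\otimes\nabla\varphi)=\frac14\omega_s^2ds^2+(a^2+b^2)f^2g_{S^m}$. Differentiating once more gives $Q_2=(\frac12\omega_{ss}+\frac{mu}{2f}\omega_s-\frac{mu}fa)\,\nu\cdot\varphi$.

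To compute $T$, write $\nabla_Z\varphi=\big(aZ+(\frac{\omega_s}2-a)g(\nu,Z)\nu+b\,\nu\wedge Z\big)\cdot\varphi$. The expression $((X\wedge Y)\cdot\varphi,Z\cdot\varphi)$ is a $3$-form, so the first summand does not contribute.

The second summand contributes a radial function times the symmetrization of $\Omega(X,Y)g(\nu,Z)$, where
\[\Omega(X,Y):=((X\wedge Y)\cdot\varphi,\nu\cdot\varphi)=((X\wedge Y)\cdot\varphi_0,\nu\cdot\varphi_0).\]
On each sphere, $\Omega$ is the contraction of a constant $3$-form with the normal, so it is coclosed. Also $\Omega(\nu,.)=0$, and the derivative of $\nu$ produces the term $\frac uf\Omega(Z,Y)$, which is skew. So this part of $T$ has zero divergence.

Finally, $((X\wedge Y)\cdot\varphi,(\nu\wedge Z)\cdot\varphi)$ differs from $g(X\wedge Y,\nu\wedge Z)$ by a $4$-form. Hence
\[\textstyle\sum_i(\nabla_{e_i}T)(e_i,.,.)=\mathrm{div}(b\nu)\,g-\frac12\cL_{b\nu}g=\frac{mub}f\,ds^2+\big(b_s+\frac{(m-1)ub}f\big)f^2g_{S^m}.\]
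Adding the three terms of $Q_1$ yields $q_1$ and $q_2$.
\end{proof}

We study the following system, where the prime denotes $d/d\sigma$:
\begin{equation}\label{eq ode}
\begin{aligned}
\omega'&=P,& P'&=\big(\tfrac1{16}Fc-(m-1)u\big)P+mu\sin\omega,\\
F'&=2uF,& u'&=K:=P^2-P\sin\omega+u^2-1-Fd,\\
c'&=d,& d'&=-(m+1)ud+c\big(\tfrac1{16}P^2-K\big).
\end{aligned}
\end{equation}
We always impose the constraint
\begin{equation}\label{eq constraint}
P^2+m(u^2-1)=F(2cu+2d-1).
\end{equation}
It is preserved, because the difference $\mathcal C$ of the two sides satisfies $\mathcal C'=2u\,\mathcal C$.

Given a solution with $\iota F>0$, set $f:=|F|^{1/2}$, $ds:=f\,d\sigma$, $\xi:=\iota cf$, and $X:=\xi\partial_s=\iota c\,\partial_\sigma$. Then $f_s=u$, and \eqref{eq ode}, \eqref{eq constraint} give
\[q_1=2\xi_s-\iota,\qquad q_2=2\xi uf^{-1}-\iota,\qquad16q_3=\xi\omega_s .\]
By Lemma \ref{lemma Q} this says $16Q(g,\varphi)=(-\iota g,0)+\cL_X(g,\varphi)$. So $(\frac1{16}g,\varphi)$ and $X$ form a soliton.

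\begin{remark}[Symmetries]\label{rem sym}
Write $\chi:=\omega-\pi$. The system is invariant under $(\chi,P)\mapsto(-\chi,-P)$ and under the reflection
\[(\sigma,\omega,P,u,c,d,F)\mapsto(-\sigma,\pi-\omega,P,-u,-c,d,F).\]
The reflected solution describes the same soliton, seen from the other end. Indeed, by \eqref{eq nabla} the spinor $\nu\cdot\varphi_0$ is parallel for the flat metric with $u\equiv-1$, and \eqref{eq ansatz} is unchanged if $(\nu,\omega,\varphi_0)$ is replaced by $(-\nu,\pi-\omega,\nu\cdot\varphi_0)$.
\end{remark}

\subsection{Two families of solutions}
\begin{lemma}\label{lemma origin}
For $(a,\kappa,\beta)\in\R^3$ there is a solution near $\sigma=-\infty$ such that
\[(\hat\omega,\hat P,\hat F,c,d):=(e^{-\sigma}\omega,e^{-\sigma}P,e^{-2\sigma}F,c,d)\]
is analytic in $\tau:=e^{2\sigma}$ and in the parameters, and equals $(a,a,\kappa,\beta,0)$ at $\tau=0$. For $\kappa\ne0$ the soliton extends smoothly over the origin.
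\end{lemma}
\begin{proof}
Solve \eqref{eq constraint} for $u=1+O(\tau)$. The system becomes
\[2\tau\partial_\tau(\hat\omega,\hat P,\hat F,c,d)=\big(\hat P-\hat\omega,\ m(\hat\omega-\hat P),\ 0,\ d,\ -(m+1)d\big)+\tau G\]
with $G$ analytic. The linear part has only the eigenvalues $0$ and $-(m+1)$, and the given value lies in its kernel. So there is a unique power series solution, and it converges by the usual majorant argument at a regular singular point. In coordinates $y\in\R^n$ with $|y|=e^\sigma$ we have $g=|\hat F|\,|dy|^2$ and $X=\iota c\,y\partial_y$, and $\omega$ is an odd function of $|y|$. So $g$, $X$ and $\varphi$ are smooth.
\end{proof}

We use two families of solutions with parameters $(\kappa,\beta)$, where $|\kappa|$ is small and $\beta$ is bounded.
\begin{itemize}
\item The \textit{ball family} consists of the solutions of Lemma \ref{lemma origin} with $a=1$.
\item The \textit{neck family} consists of the solutions with
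\[(\omega,P,u,c,d,F)(0)=\big(\tfrac\pi2,\sqrt{m+\kappa(2\beta-1)},0,0,\beta,\kappa\big).\]
They are invariant under the reflection, so it suffices to study them for $\sigma\ge0$.
\end{itemize}
Let $\sigma_0$ be a fixed, sufficiently negative number for the ball family, and let $\sigma_0=0$ for the neck family. The set $\{\chi=P=0\}$ is invariant, so these solutions never meet it. Let $\Theta$ be the argument of $\chi+iP$, chosen continuously in $\sigma\ge\sigma_0$ and in the parameters.

Next, let $\Gamma(\iota,c_*)$ be the solution of Lemma \ref{lemma origin} with parameters $(0,\iota,c_*)$, with $\omega\equiv0$ replaced by $\omega\equiv\pi$. For $c_*=\frac12$ it is flat space: $u\equiv1$, $c\equiv\frac12$, $F=\iota e^{2\sigma}$. On $\{\chi=P=0\}$ the system implies
\begin{equation}\label{eq K}
K'=\big(Fc+(3-m)u\big)K+(m-1)u(u^2-1).
\end{equation}
Along $\Gamma(\iota,c_*)$ we have $u-1=\frac{2c_*-1}{2m}F+O(F^2)$ near $\sigma=-\infty$, and \eqref{eq K} excludes a first zero of $K$ if $c_*\ne\frac12$. Thus, as long as $u>0$,
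\begin{equation}\label{eq sign}
u-1\text{ and }K=u'\text{ have the sign of }\iota(2c_*-1)\text{ along }\Gamma(\iota,c_*).
\end{equation}

From now on we assume $3\le n\le6$.

\begin{lemma}\label{lemma spiral}
For each of the two families there is $c_0>0$ with the following property. Let $\kappa\to0$ with fixed sign $\iota$, and let $c_0\beta\to c_*\in[0,1]$. After translations in $\sigma$, the solutions converge to $\Gamma(\iota,c_*)$, locally uniformly on its maximal interval. At each fixed translated time, $\Theta\to-\infty$.
\end{lemma}
\begin{proof}
\textbf{The case $\kappa=0$.} Here $F\equiv0$. By \eqref{eq constraint} we may write $P=\sqrt m\sin\vartheta$ and $u=\cos\vartheta$. Then
\[\omega'=\sqrt m\sin\vartheta,\qquad\vartheta'=\sqrt m\sin\omega-(m-1)\sin\vartheta,\]
and $V:=\cos\omega-\cos\vartheta$ satisfies $V'=-(m-1)\sin^2\vartheta$. The orbit starts from $(\omega,\vartheta)=(0,0)$ with $\omega>0$, or from $(\frac\pi2,\frac\pi2)$. At both points $V=0$. So the orbit enters the component $\{|\vartheta|<\omega<2\pi-|\vartheta|\}$ of $\{V<0\}$ and stays in a compact part of it. It therefore converges to the only equilibrium there, which is $(\pi,0)$. The linearization has characteristic polynomial $z^2+(m-1)z+m$, so the convergence is exponential.

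The equations for $(c,d)$ are linear, and their coefficients converge exponentially. Hence $d\to0$ and $c\to c_0\beta$ for a constant $c_0$. To see that $c_0>0$, take $\beta=1$ and put $w:=cu+d$. Then
\[c'=w-uc,\qquad w'=-muw+\big(mu^2+\tfrac1{16}P^2\big)c .\]
Initially $(c,w)$ is $(1,1)$ or $(0,1)$. The off-diagonal coefficients are nonnegative, so $c\ge0$ and $w>0$ throughout. Since $u\le1$, we get $(mc+w)'\ge-(1-u)(mc+w)$. As $1-u$ is integrable, the limit $(m+1)c_0$ of $mc+w$ is positive.

\textbf{The case of small $\kappa$.} Put $\mathbf y:=(\chi,P,d)$. Near the line of equilibria $\{\mathbf y=0,F=0,u=1\}$, the constraint gives $u-1=O(P^2+|F|)$. Hence, for bounded $c$,
\[\mathbf y'=\big(P,\ -m\chi-(m-1)P,\ -(m+1)d\big)+O(|\mathbf y|^2+|F|),\qquad|F|'\ge|F| .\]
The eigenvalues of the linear part have real part at most $-\frac12$. Fix a small $\delta>0$. Choose $\sigma_1$ large and then $|\kappa|$ small, so that $\mathbf y(\sigma_1)$ and $F(\sigma_1)$ are small. For $\sigma\ge\sigma_1$, and as long as $|F|\le\delta$, Gronwall's inequality gives
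\[|\mathbf y(\sigma)|\le C\big(|\mathbf y(\sigma_1)|e^{-(\sigma-\sigma_1)/4}+|F(\sigma)|\big),\qquad|c(\sigma)-c(\sigma_1)|\le C\big(|\mathbf y(\sigma_1)|+|F(\sigma)|\big).\]
So $|F|$ reaches $\delta$, after a time that tends to infinity as $\kappa\to0$. Translate this moment to $0$. Since $\sigma_1$ can be taken arbitrarily large, every subsequential limit satisfies $|\mathbf y|+|c-c_*|\le C|F|$ on $(-\infty,0]$. It thus lies in the strong unstable manifold of the equilibrium with $c=c_*$. This manifold is one-dimensional, and its branches are $\Gamma(\pm1,c_*)$. This proves the convergence.

During the long passage we have
\[\Theta'=-\frac{m\chi^2+(m-1)\chi P+P^2}{\chi^2+P^2}+O(|\mathbf y|+|F|).\]
The numerator is positive definite because $(m-1)^2<4m$. Before and after the passage, $\Theta$ changes by a bounded amount. Hence $\Theta\to-\infty$.
\end{proof}

\subsection{Conical ends}
We call a solution \textit{conical} if $|F|\to\infty$, $(P,K)\to0$ and $(\omega,u)\to(\omega_\infty,u_\infty)$ with $u_\infty>0$ as $\sigma\to\infty$. We refer to $(\omega_\infty,u_\infty)$ as its \textit{cone}. Put $\varepsilon:=1/F$. We have
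\begin{equation}\label{eq cu}
2cu=1+\varepsilon\big(2K+2P\sin\omega-P^2+(m-2)(u^2-1)\big),
\end{equation}
so $(\omega,u,P,K,\varepsilon)$ are coordinates on the constraint hypersurface where $u>0$ and $F\neq0$.

\begin{lemma}\label{lemma ends}
There are $F_1>0$ and a continuous map $h=(h_1,h_2)$, defined near $(\pi,1)$, such that the following holds for solutions that are close to $(\omega,u,P,K)=(\pi,1,0,0)$ when $|F|=F_1$.
\begin{enumerate}
\item If $(P,K)=h(\omega,u)$ at $F=F_1$, then the solution is conical. Moreover $h_1(\pi,u)=0$ and $(u-1)h_2(\pi,u)\le0$.
\item Every such solution with $F<0$ is conical. If $P=0$ and $\chi=\chi_1$ at $F=-F_1$, then $|\omega_\infty-\pi-\chi_1|\le\frac12|\chi_1|$.
\item In both cases the cone depends continuously on the data. If a solution from (1) and a solution from (2) have the same cone, then their functions $\omega$, $u$, $c$ fit together to smooth functions of $\varepsilon$ near $\varepsilon=0$.
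\end{enumerate}
\end{lemma}
\begin{proof}
Multiplied by $\varepsilon$, the vector field \eqref{eq ode} extends smoothly to $\varepsilon=0$:
\begin{gather*}
\dot\omega=\varepsilon P,\qquad\dot u=\varepsilon K,\qquad\dot\varepsilon=-2u\varepsilon^2,\\
\dot P=\frac P{32u}+O(\varepsilon),\qquad\dot K=\frac{16K+P^2-P\sin\omega}{32u}+O(\varepsilon).
\end{gather*}
The points with $P=K=\varepsilon=0$ are equilibria. Near each of them, and for each large $l$, there is a center manifold of class $C^l$ \cite{Carr}. It contains the nearby equilibria, so it is a graph $(P,K)=\varepsilon H(\omega,u,\varepsilon)$ with $H\in C^{l-1}$. The deviation $Z:=(P,K)-\varepsilon H$ satisfies
\begin{equation}\label{eq center}
Z'=FBZ,\qquad\frac{d(\omega,u)}{d\varepsilon}=-\frac{H+Z/\varepsilon}{2u}.
\end{equation}
Here $B$ is a $C^{l-2}$ matrix function, which is close to $\mathrm{diag}(\frac1{32},\frac12)$ near $(\pi,1,0,0,0)$.

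Take the center manifold at this point, choose $F_1$ large, and put $h:=H(.,.,F_1^{-1})/F_1$. In case (1) we have $Z\equiv0$. In case (2), $Z$ decays exponentially in $|F|$. By \eqref{eq center} the solution stays in the neighborhood and converges, uniformly with respect to the data. This proves that it is conical and that the cone is continuous.

For $F>0$ a nonzero $Z$ grows, so the center manifold consists exactly of the solutions that stay in the neighborhood. It is therefore invariant under $(\chi,P)\mapsto(-\chi,-P)$, which gives $h_1(\pi,u)=0$. If $(u-1)h_2(\pi,u)$ were positive, then $|K|$ would increase forever by \eqref{eq K}, contradicting $K\to0$. This proves (1).

In case (2), the coefficient of $P$ in the equation for $P'$ is at most $-|F|/64$. If $P=0$ initially, this gives $\int|P|\,d\sigma\le CF_1^{-1}\sup|\chi|$, and (2) follows for large $F_1$.

For (3), use a $C^l$ center manifold at the common limit point. For small $\varepsilon>0$ we have $Z=0$. For $\varepsilon<0$, \eqref{eq center} shows that $Z$ and its $\varepsilon$-derivatives up to order $l-2$ are exponentially small in $1/|\varepsilon|$. Hence $(\omega,u)$ is of class $C^{l-2}$ across $\varepsilon=0$, and so are $P$, $K$ and $c$. Since $l$ is arbitrary, they are smooth.
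\end{proof}

\subsection{An existence theorem}
A conical solution in the ball family is a complete soliton on $\R^n$. In the neck family it is a complete soliton on $\R\times S^m$.

\begin{theorem}[Solitons]\label{thm solitons}
The following holds for each of the two families.
\begin{enumerate}
\item There is a sequence of conical shrinkers with $\kappa\to0$ whose cones converge to $(\pi,1)$.
\item For every $k$ there is a neighborhood of $(\pi,1)$, each point of which is the cone of $k$ expanders with distinct values of $\sup|\nabla\varphi|$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $\eta>0$ so small that for $|c_*-\frac12|\le\eta$ the solutions $\Gamma(\pm1,c_*)$ reach $|F|=F_1$ inside the neighborhood of Lemma \ref{lemma ends}, with $u>0$ throughout. Let $J:=\{\beta:|c_0\beta-\frac12|\le\eta\}$. By Lemma \ref{lemma spiral}, the solutions with $\beta\in J$ and small $\kappa\ne0$ also reach $|F|=F_1$ in this neighborhood. We evaluate all quantities at that moment. They become continuous functions of $(\kappa,\beta)$, and $\Theta\to-\infty$ uniformly on $J$ as $\kappa\to0$.

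Hence there are compact intervals $I$, arbitrarily close to $0$ on either side, such that $\Theta$ takes every value modulo $2\pi$ on each connected subset of $I\times J$ that joins the two components of $\partial I\times J$. We combine this with a standard fact of plane topology: if a continuous function has opposite signs on the two components of $I\times\partial J$, then its zero set contains such a connected subset.

\textbf{Shrinkers.} Let $I\subset(0,\infty)$ be close to $0$. By \eqref{eq sign} and Lemma \ref{lemma ends}(1), the value of $K-h_2$ on $\Gamma(1,c_*)$ has the sign of $2c_*-1$ when $c_*\neq\frac12$. So $K-h_2$ has opposite signs on the two components of $I\times\partial J$, and it vanishes on a connected set as above. This set contains a point with $\chi=0$, $P>0$ and a point with $\chi=0$, $P<0$. At both points $h_1=0$. So $P-h_1$ has a zero on the set, and this zero is a conical shrinker. As $I$ approaches $0$, every limit $c_*$ of $c_0\beta$ equals $\frac12$, since $K=h_2$ in the limit. So the cones converge to $(\pi,1)$.

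\textbf{Expanders.} For small $\kappa<0$ and $\beta\in J$ all solutions are conical. We claim that
\begin{equation}\label{eq size}
C^{-1}\le|\kappa|\sup|\nabla\varphi|^2\le C .
\end{equation}
Indeed, \eqref{eq density} reads $4|F||\nabla\varphi|^2=P^2+m(u^2-2u\cos\omega+1)$. Evaluating at $\sigma_0$ gives the lower bound. For $\sigma\ge\sigma_0$, the proofs of Lemmas \ref{lemma spiral} and \ref{lemma ends} show that $P$ and $u$ are bounded and that $|F|\ge|\kappa|/C$. For $\sigma\le\sigma_0$ we use Lemma \ref{lemma origin} or the reflection.

Choose intervals $I_1,\dots,I_k\subset(-\infty,0)$ as above, of such different orders of magnitude that the ranges of $\sup|\nabla\varphi|$ allowed by \eqref{eq size} are disjoint. If they are close enough to $0$, then by \eqref{eq sign} the function $u_\infty-1$ has opposite signs on the two components of each $I_i\times\partial J$. By compactness there is $\delta>0$ with $|u_\infty-1|\ge\delta$ there and with $|(\chi,P)|\ge2\delta$ on each $I_i\times J$.

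Let $|\omega_*-\pi|<\delta$ and $|u_*-1|<\delta$. Then $u_\infty=u_*$ on a connected subset of $I_i\times J$ which contains points with $P=0$ and with either sign of $\chi$. By Lemma \ref{lemma ends}(2), $\omega_\infty-\pi$ is at least $\delta$ at one of them and at most $-\delta$ at another. So $(\omega_\infty,u_\infty)=(\omega_*,u_*)$ somewhere in $I_i\times J$.
\end{proof}

\begin{proof}[Proof of Theorem C]
We use solutions with $\beta=0$ and $F>0$. Then $c\equiv d\equiv0$, and a point of the section $\{u=0\}$ is determined by $(\chi,P)$.

The solution of Lemma \ref{lemma origin} with parameters $(0,1,0)$ satisfies $u'=u^2-1$, so it crosses the section transversally, at $\omega=P=0$. For small $|a|$ the solutions with parameters $(a,1,0)$ trace out a curve in the section. This curve is regular at $a=0$, because its velocity is a value of a nonzero solution of the linearized equation. Its reflection is a regular curve $\mathcal D$ through $(\chi,P)=(0,0)$. By Remark \ref{rem sym} and Lemma \ref{lemma origin}, every solution through $\mathcal D$ closes up smoothly at $\sigma=+\infty$.

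As $\kappa\downarrow0$, the ball family with $\beta=0$ converges to $\Gamma(1,0)$. By Lemma \ref{lemma spiral} it meets the section in a curve that tends to $(0,0)$ while winding around this point infinitely often. So it meets $\mathcal D$ for a sequence $\kappa_j\to0$. We obtain smooth pairs on $S^n$ with $16Q=(-g,0)$. After rescaling to unit volume they are critical points of the normalized flow.

Before rescaling, $|\nabla\varphi|^2=n/(4\kappa_j)$ at the origin, whereas near the section the pairs converge smoothly. So $|\nabla\varphi|$ is not constant for large $j$, and the scale invariant quantity $\mathrm{vol}^{2/n}\sup|\nabla\varphi|^2$ tends to infinity.
\end{proof}

\section{Singular solutions on closed manifolds}
\subsection{Self-similar spacetimes}
Take a shrinker $(N_-,g_-,\varphi_-,X_-)$ and an expander $(N_+,g_+,\varphi_+,X_+)$ from Theorem \ref{thm solitons} with the same cone. If $N_-=\R^n$, we take $N_+=\R^n$. If $N_-=\R\times S^m$, we let $N_+$ be either $\R\times S^m$ or two copies of $\R^n$, one for each end (see Remark \ref{rem sym}). By \eqref{eq soliton},
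\[\Phi^{\cZ}_t:=(|t|g_\pm,\varphi_\pm),\qquad\partial_t:=\tfrac{\partial}{\partial t}+|t|^{-1}X_\pm\]
defines spacetime flows on $N_\pm\times\{\pm t>0\}$. On each end we pass to the radial coordinate $r:=|t|^{1/2}f$. Then $\varepsilon=-t/r^2$, the spinor is given by \eqref{eq ansatz}, and
\[16g_t=u^{-2}dr^2+r^2g_{S^m},\qquad\partial_t=\frac\partial{\partial t}+\frac{2cu-1}{2\varepsilon r}\frac\partial{\partial r}.\]
By Lemma \ref{lemma ends}(3) and \eqref{eq cu}, these expressions are smooth across $t=0$ for $r>0$. So the two flows fit together to one spacetime flow $(\cZ,\Phi^\cZ)$, which we call a \textit{model}. Its slice $\cZ_0$ consists of one cone without vertex for each end.

The dilations $D_\ell(y,t):=(y,\ell^2t)$, $y\in N_\pm$, extend to $\cZ$. They act with compact quotient and rescale the flow parabolically. Choose a smooth function $\rho>0$ on $\cZ$ with $\rho\circ D_\ell=\ell\rho$, which equals $r$ on $\cZ_0$ and is constant along $\partial_t$ near $\cZ_0$. For large $R_0$ the flow of $\partial_t$ gives an identification
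\[\mathcal O:=\{R_0|t|<\rho^2\}\cong\{(x,t)\in\cZ_0\times\R:R_0|t|<\rho(x)^2\}.\]
If several models share a shrinker, we make the same choices for all of them on $\{t\le0\}$.

\subsection{A gluing theorem}
Let $M'$ be a closed spin manifold and $\Phi_0$ a smooth pair on the complement of one or two points. Assume that a punctured neighborhood of these points is identified with $\cZ_0\cap\{\rho<3r_0\}$ in such a way that $\Phi_0=\Phi^\cZ_0$. For small $T$, let $\cM$ be obtained by gluing
\[\{\rho<3r_0,\ |t|\le T\}\subset\cZ\qquad\text{to}\qquad\big(M'\setminus\{\rho\le r_0/8\}\big)\times[-T,T]\]
along their common part in $\mathcal O$. Extend $\rho$ continuously to $\cM$ by the constant $3r_0$.

Let $\zeta$ be a cutoff function of $\rho$, equal to $1$ for $\rho\le r_0$ and to $0$ for $\rho\ge2r_0$. Define $\bar\Phi:=\Phi^\cZ$ on $\{\rho\le r_0\}$, and elsewhere
\[\bar\Phi_t:=\exp_{\Phi_0}\big(\zeta\exp_{\Phi_0}^{-1}\Phi_t^\cZ+(1-\zeta)\,t\,Q(\Phi_0)\big).\]
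The error $e:=Q(\bar\Phi)-\cL_{\partial_t}\bar\Phi$ is smooth. It vanishes for $\rho\le r_0$ and for $t=0$.

Fix $\alpha\in(0,1)$. Pull-back followed by rescaling defines a pointwise isometric action $D_\ell^*$ on sections of $E:=E_{\Phi^\cZ}$. For a section $v$ over a time interval, and for $l\in\{0,2\}$, put
\[\|v\|_{l+\alpha,\mu}:=\sup_{\ell>0}\ \ell^{-\mu}\,\|D_\ell^*v\|_{C^{l+\alpha}(\{1\le\rho\le2\})}.\]
Here $C^{l+\alpha}$ is the parabolic Hölder norm, taken where $D_\ell^*v$ is defined. We write $C^{l+\alpha}_\mu$ for the resulting space. On $\cM$ we use this norm for $\rho\le r_0$ and the ordinary one for $\rho\ge r_0/2$.

\begin{theorem}[Gluing]\label{thm gluing}
There is $\gamma\in(0,1)$ such that for all small $T$ there is $v\in C^{2+\alpha}_\gamma(\cM)$ with the following properties.
\begin{enumerate}
\item The family $\Phi:=\exp_{\bar\Phi}v$ with the time vector field $\partial_t+\lambda_{\bar\Phi}(v)$ is a flow through a singularity over $[-\frac T2,\frac T2]$.
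\item $\|v\|_{2+\alpha,\gamma}\to0$ as $T\to0$.
\item As $t\to0^\pm$ we have $|t|\sup|\nabla\varphi_t|^2\to\sup|\nabla\varphi_\pm|^2$ and $|t|\sup|\mathrm{Rm}_{g_t}|\to\sup|\mathrm{Rm}_{g_\pm}|$.
\item For finitely many models with the same shrinker, the flows can be chosen to coincide on $\{t\le0\}$.
\end{enumerate}
\end{theorem}

The equation to be solved is $\cL_{\partial_t}\Phi+\cL_{\lambda_{\bar\Phi}(v)}\Phi=Q(\Phi)$. After applying the inverse of the differential of $\exp_{\bar\Phi}$, it reads
\begin{equation}\label{eq v}
(\nabla_t-L)v=e+\mathcal R(v).
\end{equation}
Here $\nabla_t$ is the covariant derivative along $\partial_t$ given by the fiber metric, and $\nabla_t-L$ is linear and strongly parabolic by \eqref{eq elliptic}. The remainder $\mathcal R(v)$ is a smooth function of $v$ and its first two spatial derivatives, and it vanishes to second order at zero. The same construction applies on all of $\cZ$. There $\nabla_t-L$ and $\mathcal R$ commute with $D_\ell^*$ up to the factor $\ell^2$.

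We first study the linear equation on $\cZ$. Over a compact time interval that does not contain $0$, the slices have bounded geometry, and the coefficients of $\rho^{-\mu}(\nabla_t-L)\rho^{\mu}$ are bounded with all derivatives. So the Cauchy problem is well posed for continuous sections of size $O(\rho^\mu)$, for every $\mu\in\R$, and it preserves the class $o(\rho^\mu)$.

\begin{lemma}\label{lemma outer}
For $\mu\in[0,1]$ there are constants $R$ and $C$ with the following property. Let $v$ be a continuous solution of $(\nabla_t-L)v=G$ over an interval $[t_0,t_1]$ that does not contain $0$, and assume that $\rho^{-\mu}v$ is bounded. Then
\[\sup\rho^{-\mu}|v|\le C\Big(\sup_{\mathcal K}\rho^{-\mu}|v|+\|G\|_{\alpha,\mu-2}\Big),\qquad\mathcal K:=\{t=t_0\}\cup\{\rho^2\le R|t|\}.\]
\end{lemma}
\begin{proof}
On a cylinder $B\times[0,\theta]$ over a ball of fixed size with center $x$, and for $\theta\le1$, solutions of a strongly parabolic system with controlled smooth coefficients satisfy
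\begin{equation}\label{eq local}
|v(x,\theta)|\le C\sup_B|v(.,0)|+C\theta\big(\sup|v|+\|G\|_{C^\alpha}\big).
\end{equation}
To see this, extend the coefficients to $\R^n$ and subtract the solution of the homogeneous equation whose initial value is a cutoff of $v(.,0)$. That solution is bounded by $C\sup|v(.,0)|$. The difference vanishes initially near $x$, and the Schauder estimate bounds its time derivative.

Now let $(x,t)\notin\mathcal K$ and $R>16R_0$. Put $t':=t_0$ if $t>0$, and $t':=\max\{t_0,-4\rho(x)^2/R\}$ if $t<0$. Let $B\subset\cZ_0$ be a ball about $x$, of radius comparable to $\rho(x)$, on which $\frac12\rho(x)\le\rho\le2\rho(x)$. Then
\[B\times[t',t]\subset\mathcal O,\qquad B\times\{t'\}\subset\mathcal K,\qquad t-t'\le4\rho(x)^2/R .\]
Rescaling by $\rho(x)$ and applying \eqref{eq local} gives
\[\rho^{-\mu}|v|(x,t)\le C\sup_{\mathcal K}\rho^{-\mu}|v|+\frac CR\big(\sup\rho^{-\mu}|v|+\|G\|_{\alpha,\mu-2}\big),\]
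with $C$ independent of $R$. For large $R$ we can absorb the supremum on the right.
\end{proof}

\begin{lemma}\label{lemma inverse}
For all but countably many $\gamma\in(0,1)$, the operator $\nabla_t-L\colon C^{2+\alpha}_\gamma\to C^\alpha_{\gamma-2}$ on $\cZ\cap\{|t|\le1\}$ has a bounded right inverse $\cP$. The sections $\cP G|_{t=-1}$ are supported in a fixed compact set. On $\{t\le0\}$, the section $\cP G$ depends only on the shrinker and on $G|_{t\le0}$.
\end{lemma}
\begin{proof}
\textbf{The rescaled evolution operators.} Let $\cB_-$ be the space of continuous sections over $\cZ_{-1}$ that are $o(\rho)$, with norm $\sup\rho^{-1}|v|$. Let $\cB_+$ be the space of continuous sections over $\cZ_1$ that are $o(1)$, with the supremum norm. For solutions of the homogeneous equation put
\[S_-(v|_{t=-1}):=(D_{1/2}^*v)|_{t=-1},\qquad S_+(v|_{t=1}):=(D_2^*v)|_{t=1}.\]
These are bounded operators on $\cB_-$ and $\cB_+$. Lemma \ref{lemma outer} with $\mu=1$ on $[-\frac12,-4^{-j}]$ gives
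\[\|S_-^jv_0\|\le C2^{-j}\Big(\|v_0\|+\sup_{\mathcal K_j}\rho^{-1}|v|\Big),\qquad\mathcal K_j:=\{\rho^2\le R|t|,\ -\tfrac12\le t\le-4^{-j}\},\]
with $C$ independent of $j$. The set $\mathcal K_j$ is compact, so $v_0\mapsto v|_{\mathcal K_j}$ is a compact operator by the interior estimates. Hence the image of the unit ball under $S_-^j$ is covered by finitely many sets of diameter at most $3C2^{-j}$. By Nussbaum's formula \cite{Nus}, the essential spectral radius of $S_-$ is at most $\frac12$. That is, the spectrum in $\{|z|>\frac12\}$ consists of isolated eigenvalues of finite algebraic multiplicity. The same argument with $\mu=0$ shows that the essential spectral radius of $S_+$ is at most $1$.

Choose $\gamma\in(0,1)$ such that $S_\pm$ has no spectrum on the circle $|z|=2^{\pm\gamma}$. For either operator, let $\Pi^s$ and $\Pi^u$ be the spectral projections for the inside and the outside of its circle. The projection $\Pi^u$ has finite rank. From now on let $\|G\|_{\alpha,\gamma-2}\le1$.

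\textbf{Negative times.} For a solution $v$ put $v_j:=(D^*_{2^{-j}}v)|_{t=-1}$. Then $v_{j+1}=S_-v_j+G_j$, where $G_j$ depends only on $G$ and $\|G_j\|\le C2^{-\gamma j}$. Smooth compactly supported sections are dense in $\cB_-$. So we can fix a finite-dimensional space of such sections which $\Pi^u$ maps isomorphically onto the range of $\Pi^u$. Choose the initial value $v_0$ in this space such that
\[\Pi^uv_0=-\sum_{i\ge0}S_-^{-1-i}\Pi^uG_i .\]
Then
\[v_j=S_-^j\Pi^sv_0+\sum_{0\le i<j}S_-^{j-1-i}\Pi^sG_i-\sum_{i\ge j}S_-^{j-1-i}\Pi^uG_i ,\]
and therefore $\|v_j\|\le C2^{-\gamma j}$. It follows that $|v|\le C\rho^\gamma$ on $\{\rho^2\le R|t|\}$. Since $v$ is bounded over compact subintervals of $[-1,0)$, Lemma \ref{lemma outer} with $\mu=\gamma$ extends this bound to all of $\{-1\le t<0\}$. The rescaled Schauder estimates now give $\|v\|_{2+\alpha,\gamma}\le C$, and $v$ extends to $\cZ_0$.

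\textbf{Positive times.} In $\mathcal O$, identify the fibers of $E$ by parallel transport along $\partial_t$. Extend $v$ to $t>0$ as $4v(x,-t/2)-3v(x,-t)$, multiplied by a cutoff function of $t/\rho^2$ that equals $1$ near $0$. The extension $\tilde v$ is bounded in $C^{2+\alpha}_\gamma$, and $\tilde G:=G-(\nabla_t-L)\tilde v$ vanishes for $t\le0$.

We solve $(\nabla_t-L)w=\tilde G$ for $0<t\le1$. For $w_j:=(D_{2^j}^*w)|_{t=1}$, $j\le0$, this amounts to $w_{j+1}=S_+w_j+\tilde G_j$, where $\tilde G_j\in\cB_+$ and $\|\tilde G_j\|\le C2^{\gamma j}$. A solution is
\[w_j:=\sum_{i<j}S_+^{j-1-i}\Pi^s\tilde G_i-\sum_{j\le i<0}S_+^{j-1-i}\Pi^u\tilde G_i .\]
It satisfies $\|w_j\|\le C2^{\gamma j}$, so $|w|\le Ct^{\gamma/2}\le C\rho^\gamma$. Extended by zero to $t\le0$, the section $w$ is a continuous weak solution. The interior estimates give $\|w\|_{2+\alpha,\gamma}\le C$. Put $\cP G:=\tilde v+w$.
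\end{proof}

\begin{proof}[Proof of Theorem \ref{thm gluing}]
Choose $\gamma$ as in Lemma \ref{lemma inverse} for all models under consideration. By scaling we get a right inverse $\cP_0$ on $\cZ\cap\{|t|\le T\}$. Its norm does not depend on $T$, and its values at $t=-T$ are supported in $\{\rho\le C\sqrt T\}$.

The fiber of the universal bundle is $(n-1)$-connected, so $\Phi_0|_{\rho\ge r_0/8}$ extends to a smooth pair on $M'$. Hence the bundle $E_{\bar\Phi}$ over $\{\rho> r_0/8\}$ extends to $M'\times[-T,T]$. By interpolating with a connection Laplacian, extend $\nabla_t-L$ from $\{\rho\ge r_0/4\}$ to a smooth strongly parabolic operator there. Let $\cP_1$ be its solution operator with initial value zero at $t=-T$. It is bounded independently of $T$.

Choose cutoff functions $\eta_0+\eta_1=1$ and $\zeta_0,\zeta_1$ of $\rho$ with $\zeta_i\eta_i=\eta_i$. We require that $\zeta_0$ is supported in $\{\rho<r_0\}$, that $\zeta_1$ is supported in $\{\rho>r_0/4\}$, and that all four are locally constant outside $A:=\{r_0/4\le\rho\le r_0\}$. For $\cP'G:=\sum_i\zeta_i\cP_i(\eta_iG)$ we have
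\[(\nabla_t-L)\cP'G=G-\sum_i[L,\zeta_i]\,\cP_i(\eta_iG).\]
The commutators have order one and are supported in $A$. On $A$, the sections $\cP_i(\eta_iG)$ are bounded in $C^{2+\alpha}$ by $C\|G\|_{\alpha,\gamma-2}$, and they vanish at $t=-T$ if $T$ is small. So they and their first spatial derivatives are bounded in $C^\alpha$ by $CT^{(1-\alpha)/2}\|G\|_{\alpha,\gamma-2}$. A Neumann series now gives a right inverse $\cP_\cM$ on $\cM$ whose norm is bounded independently of $T$.

Since $e$ vanishes at $t=0$, we have $\|e\|_{\alpha,\gamma-2}\le CT^{1-\alpha/2}$. Since $\mathcal R$ is homogeneous near the singularity and $\rho^\gamma$ is bounded, we have
\[\|\mathcal R(v)-\mathcal R(w)\|_{\alpha,\gamma-2}\le C\big(\|v\|_{2+\alpha,\gamma}+\|w\|_{2+\alpha,\gamma}\big)\|v-w\|_{2+\alpha,\gamma}\]
for small $v$ and $w$. So for small $T$ the iteration $v\mapsto\cP_\cM(e+\mathcal R(v))$, started at $0$, converges to a solution of \eqref{eq v} of norm $O(T^{1-\alpha/2})$. This proves (2). On $\{t\le0\}$ no step of the construction depends on the expander, which proves (4).

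By interior regularity, $v$ is smooth for $t>-T$, and $D_\ell^*v=O(\ell^\gamma)$ in every $C^l(\{1\le\rho\le2\})$ as $\ell\to0$. So $\Phi$ inherits the bounds of Section \ref{sec spacetimes} from $\Phi^\cZ$. Moreover, $|\nabla\varphi|^2$ and $|\mathrm{Rm}|$ differ from their values on the model by $O(\rho^{\gamma-2})$. This proves (1) and (3).
\end{proof}

\subsection{Proofs of Theorems A and B}
\begin{proof}[Proof of Theorem A]
By Theorem \ref{thm solitons} there is a model with $N_-=N_+=\R^n$. Choose rotationally symmetric coordinates $y$ on $N_\pm$ with $|y|=f$ near infinity. Then $x=|t|^{1/2}y$ identifies $\cZ$ with $\R^{n+1}\setminus\{0\}$. In these coordinates the components of $\Phi^\cZ$ are invariant under $(x,t)\mapsto(\ell x,\ell^2t)$. So they take values in a compact subset of the fiber, and their spatial derivatives are $O(\rho^{-1})$.

Fix coordinates centered at $p$. The fiber is $(n-1)$-connected, so there is a smooth map $U$ from $\R^n\setminus\{0\}$ to the fiber which equals $\Phi^\cZ_0$ for $|x|\le3$ and the value of $(g,\varphi)$ at $p$ for $|x|\ge4$. Let $\Phi_0$ be $U(x/r_0)$ for $|x|\le4r_0$ and $(g,\varphi)$ outside $\{|x|<5r_0\}$, and interpolate with a cutoff function in between. The values of $\Phi_0$ stay in a fixed compact set, and its derivatives are $O(|x|^{-1})$. As $r_0\to0$, it therefore converges to $(g,\varphi)$ in $W^{1,q}$ for all $q<n$, and in energy.

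Fix a small $r_0$ and apply Theorem \ref{thm gluing} with $M'=M$. Identify $\cM$ with $(M\times[-T,T])\setminus\{(p,0)\}$ by a time-preserving diffeomorphism that is the identity at $t=0$ and is given by the above coordinates near $p$. By (2) and dominated convergence, $\Phi_{-T/2}\to\Phi_0$ in $W^{1,q}$ and in energy as $T\to0$.

The spinor flow with initial value $\Phi_{-T/2}$ is the pull-back of $(\Phi_t)_{-T/2\le t<0}$ by the flow of the time vector field. The metrics of $\Phi_t$ are uniformly equivalent to $g$, and $\Phi_t$ is smooth up to $t=0$ away from $p$. The shrinker is not flat, because $u\not\equiv1$, and its spinor is not parallel. So (3) gives the stated rates and shows that $t_{max}=T/2$.

It remains to arrange the homotopy class. For $n\ge4$ the fiber is $n$-connected, so any two pairs are homotopic. For $n=3$ the class of $\Phi_{-T/2}$ differs from that of $(g,\varphi)$ by an element of $\pi_3(S^3)$ supported in the coordinate ball. This element depends only on the shrinker and on $U$. We cancel it in advance by changing $U$ on $\{3<|x|<4\}$.
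\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem \ref{thm solitons} there is a shrinker on $\R\times S^m$ whose cone is also the cone of $k$ expanders from the neck family and of $k$ expanders from the ball family. Within each family the values of $\sup|\nabla\varphi|$ are distinct. This gives $2k$ models with the same shrinker.

Identify the two punctured balls of $M'$ with neighborhoods of the two vertices of $\cZ_0$, in such a way that inserting the neck gives back $M$ with its spin structure and with $S$ as the central sphere. Since the fiber is $(n-1)$-connected, $\Phi_0^\cZ$ extends to a pair $\Phi_0$ on the rest of $M'$.

Theorem \ref{thm gluing} yields $2k$ flows through a singularity that coincide for $t\le0$. Their slices are diffeomorphic to $M$ for $t<0$, and the diameter of $S$ is $O(|t|^{1/2})$. For $t>0$ the slices are $M$ in $k$ cases and $M'$ in the other $k$ cases. Within each group, (3) shows that the pairs are not isometric for small $t>0$. Finally, $M'$ has either more components or a smaller first Betti number than $M$, so the two groups are distinct as well.
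\end{proof}

\end{document}
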